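# Quantifier Alternation in Presburger Arithmetic with Exponentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the complexity of every prefix class of *Semenov arithmetic*, the expansion of Presburger arithmetic by the function $x\mapsto 2^x$. The whole theory is non-elementary, and its existential fragment is NP-complete [Chistikov et al., ICALP'24]. The levels in between had not been classified. We prove the following:

- Whenever an existential formula holds, a witness can be computed from its free variables by a straight-line program of size polynomial in the formula. As a consequence, a block of quantifiers can be eliminated in singly exponential time.
- For every $k\ge1$, deciding sentences with $k$ quantifier blocks, the first one existential, is complete for nondeterministic $(k-1)$-fold exponential time.
- If the function is weakened to a predicate for the powers of two, then the theory and each of its prefix classes have exactly the complexity they have in Presburger arithmetic. The best previous upper bound for this theory was triply exponential time.

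The proofs carry the succinct encoding of solutions introduced by Hitarth, Mansutti and Shabadi over from optimization to quantifier elimination.

## 1 Introduction

*Presburger arithmetic*, the first-order theory of $(\mathbb Z;0,1,+,\le)$, is the logic underlying integer linear programming. Its complexity is known at every level of quantifier alternation. A *$\Sigma_k$ sentence* is a prenex sentence with $k$ alternating blocks of quantifiers, the first one existential. Deciding $\Sigma_1$ sentences is NP-complete. For $k\ge2$, deciding $\Sigma_k$ sentences is complete for $\Sigma^{\rm EXP}_{k-1}$, that is, alternating time $2^{{\rm poly}(n)}$ with $k-1$ blocks of guesses, the first one existential [Haa14]. The full theory is complete for ${\rm 2AExp}_{\rm poly}$, that is, alternating time $2^{2^{{\rm poly}(n)}}$ with polynomially many alternations [Ber80].

We study the same classification for *Semenov arithmetic* [Sem84]. Its terms are built from integer variables, binary constants, addition, multiplication by constants, and the function $x\mapsto2^{|x|}$. Its atoms are inequalities between terms. We write $2^x$ when $x\ge0$ is guaranteed. Working over $\mathbb N$ instead of $\mathbb Z$ does not change the complexity of any prefix class.

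**Example 1.** Let ${\rm len}(h)$ be the least $\ell\in\mathbb N$ with $|h|<2^\ell$, and consider the formula
$$\exists x\,\exists y:\ x\ge0\ \wedge\ y\ge0\ \wedge\ z=2^{x+y}+x.$$
Whenever it holds, its only witness is computed by the assignments
$$\ell\gets{\rm len}(z)-1,\qquad x\gets z-2^{\ell},\qquad y\gets\ell-x.$$

Two features separate Semenov arithmetic from Presburger arithmetic:

1. In Presburger arithmetic, witnesses can be taken among finitely many affine functions of the free variables. Here they may be towers of exponentials, or may depend on the binary digits of the free variables.
2. By Example 1, one integer stores an arbitrary pair, and so an arbitrary finite tree. Because of this, the theory is not elementary [CH90].

These features do not make the existential fragment any harder. Benedikt, Chistikov and Mansutti placed it in NExpTime, as a first step towards a finer analysis of the theory [BCM23]. Chistikov, Mansutti and Starchak then placed it in NP [CMS24]. To our knowledge, matching bounds were not known for any higher level. We therefore ask:

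> *What does one quantifier alternation cost in Semenov arithmetic?*

### 1.1 Succinct witnesses in the presence of parameters

Hitarth, Mansutti and Shabadi [HMS25] showed that integer programs with exponentials have optimal solutions, when these exist, computed by short straight-line programs. Their operations are addition, exponentiation and scaling by rationals. We use such programs as the test terms of a quantifier elimination procedure. This requires giving them inputs, and one more operation.

A *program* with inputs $\mathbf z$ is a sequence of assignments to *gates*, some of which are marked as outputs. Each gate receives an expression of one of the forms
$$\Big\lfloor\frac{a_0+a_1h_1+\dots+a_lh_l}{d}\Big\rfloor,\qquad 2^{|h|},\qquad {\rm len}(h).$$
Here $h,h_1,\dots,h_l$ are inputs or earlier gates, and $a_0,\dots,a_l$ and $d\ge1$ are integers. The *size* of a program is its length with constants in binary. Every program $\sigma$ defines a total function $\mathbf z\mapsto\sigma(\mathbf z)$ on integer vectors.

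**Theorem 1.** *There is a polynomial $p$ with the following property. Let $\varphi(\mathbf x,\mathbf z)$ be a quantifier-free formula of Semenov arithmetic of length $s$. For every integer vector $\mathbf z$ satisfying $\exists\mathbf x\,\varphi$, there is a program $\sigma$ of size at most $p(s)$ such that $\varphi(\sigma(\mathbf z),\mathbf z)$ holds.*

The program may depend on $\mathbf z$, but the bound on its size does not. There are only $2^{O(p(s))}$ programs to try, and this yields quantifier elimination.

**Corollary 1.** *Given an existential formula of length $s$, one can compute in time $2^{{\rm poly}(s)}$ an equivalent quantifier-free formula whose terms are programs. Within the same time one can compute an equivalent universal formula of Semenov arithmetic.*

### 1.2 One exponential for each alternation

Let $\exp_0(n):=n$ and $\exp_{j+1}(n):=2^{\exp_j(n)}$. The class $j$-NExpTime is nondeterministic time $\exp_j({\rm poly}(n))$, so $0$-NExpTime is NP. Completeness always refers to polynomial-time many-one reductions.

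**Theorem 2.** *For every $k\ge1$, deciding the $\Sigma_k$ sentences of Semenov arithmetic is $(k-1)$-NExpTime-complete.*

The case $k=1$ is due to [CMS24]. Exponentiation thus leaves the complexity of the first two levels unchanged. From the third level on, it provably increases the complexity.

### 1.3 Powers of two as a predicate

The situation is different for the theory ${\rm PA}(2^{\mathbb N})$. It expands Presburger arithmetic only by the predicate $P=\{1,2,4,\dots\}$. This theory goes back to Büchi [Büc60], and [BCM23] decides it in triply exponential time. We close the gap between that bound and the lower bound inherited from Presburger arithmetic.

**Theorem 3.** *The theory ${\rm PA}(2^{\mathbb N})$ is ${\rm 2AExp}_{\rm poly}$-complete. For every $k\ge2$, deciding its $\Sigma_k$ sentences is $\Sigma^{\rm EXP}_{k-1}$-complete.*

In the following summary, all entries other than the last one are completeness results, and the new ones are in bold.

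| | Presburger | ${\rm PA}(2^{\mathbb N})$ | Semenov |
|---|---|---|---|
| $\Sigma_1$ | NP | NP | NP |
| $\Sigma_k$, $k\ge2$ | $\Sigma^{\rm EXP}_{k-1}$ | $\boldsymbol{\Sigma^{\rm EXP}_{k-1}}$ | **$(k-1)$-NExpTime** |
| full theory | ${\rm 2AExp}_{\rm poly}$ | $\mathbf{2AExp_{poly}}$ | non-elementary |

### 1.4 Overview of the proof of Theorem 1

As in [CMS24, HMS25], we order the variables and remove their exponential occurrences one at a time, starting from the largest. Variables that occur only linearly are moved to test points near the boundary of the feasible region. The procedures in those papers then divide every constraint by the second-largest exponential and guess a small quotient. We cannot do this, because a parameter may exceed that exponential by any amount.

**Three cases.** We compare the largest exponentiated variable with the next one, and with the bit lengths of finitely many parameter terms.

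- If it is close to one of these bit lengths, or is small, a program computes it.
- If it is close to the next variable, their exponentials merge.
- Otherwise, each inequality containing its exponential is decided by orders of magnitude, and can be traded for bounds and a congruence on the variable.

**Keeping coefficients small.** The comparison takes place after substituting the test points. Continuing with the substituted system would form determinants of determinants. We use that system only to decide which of the *original* rows to keep. The linear variables stay in the system, and are corrected afterwards by a multiple of the removed exponential. Only one column of the matrix ever grows, and the threshold for merging does not depend on that column.

### 1.5 Open problems and future directions

Our lower bound uses a number of variables that grows with the input.

**Open problem 1.** What is the complexity of $\Sigma_k$ sentences of Semenov arithmetic with a fixed number of variables and of occurrences of exponentiation?

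Theorem 1 provides some witness, whereas [HMS25] provides an optimal one but has no parameters.

**Open problem 2.** Does Theorem 1 remain true if the witness must also maximize a given term, whenever the maximum exists?

### 1.6 The results in context

Decidability of Semenov arithmetic is proved in [Sem84], and Cherlin and Point give a quantifier elimination procedure [CP86]. The case distinction in Section 1.4 descends from these works and from [BCM23]. The control of coefficients by determinants, and the treatment of iterated totients, follow ideas of [CMS24]. For Presburger arithmetic, singly exponential elimination of a block is due to [HKMMZ24], and it is also obtained in [CMS24]. Corollary 1 extends it to exponentials.

The programs of [HMS25] extend the power circuits of [MUW12]. Both papers decide signs by separating large gaps between exponents from small ones, and we use this in Part III. The games in that part are in the style of Ferrante and Rackoff [FR79]. The lower bound in Theorem 2 combines Stockmeyer's nested counters [Sto74] with the classical use of pairing functions [FR79, CH90]. What we add there is the exact count of alternations.

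The results of [CMS24, HMS25] also allow the remainder function $(x,y)\mapsto x\bmod 2^y$. Theorem 1 cannot be extended in this way. The extension would reduce the first-order theory with remainders to its decidable existential fragment, and that theory is undecidable [CP86]. Recent results on neighbouring expansions, by divisibility [BCP26] or by two Büchi predicates [Nie26], concern existential fragments.

# Part I. Polynomial-size programs for witnesses

This part proves Theorem 1. Section 2 recalls test points for linear variables. Section 3 removes one exponential, and Section 4 iterates that step.

**Basic notation.** We write $[a..b]$ for an interval of integers, $\phi$ for Euler's totient function, and $\|\cdot\|$ for the largest absolute value of an entry. The $l$th row of a matrix $A$ is $A_l$, and $A_I$ consists of the rows in $I$. The empty determinant is $1$. The *slack* of an inequality is its right-hand side minus its left-hand side.

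**Determinants.** If $\|A\|\le a$ with $a\ge1$, every subdeterminant of order at most $n+1$ has absolute value at most $((n+1)a)^{n+1}$. For an invertible matrix $F$, a column $\mathbf f$, a row $\mathbf g$ and a scalar $h$, we have
$$\det F\cdot(h-\mathbf gF^{-1}\mathbf f)=\det\begin{pmatrix}F&\mathbf f\\ \mathbf g&h\end{pmatrix}.\tag{1}$$

## 2 Test points for linear variables

The next lemma is the proximity argument of Cook, Gerards, Schrijver and Tardos [CGST86], with a modulus added.

**Lemma 1.** *Let $A\in\mathbb Z^{m\times r}$ have rank $r$, and let $H\ge1$ bound the absolute values of its subdeterminants. Let $M\ge1$, and let $\mathbf x^\circ$ and $\mathbf b$ be integer vectors with $A\mathbf x^\circ\le\mathbf b$. Then $A\mathbf x\le\mathbf b$ has an integer solution $\mathbf x\equiv\mathbf x^\circ\pmod M$ for which there is a set $I$ of $r$ rows, with $A_I$ invertible, whose slacks lie in $[0..rMH]$.*

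*Proof.* The case $r=0$ is trivial. Otherwise the polyhedron has a vertex $\mathbf v$, at which some $r$ independent rows $I$ are tight. Consider the cone of all $\mathbf w$ such that $A_l\mathbf w\ge0$ when $A_l(\mathbf x^\circ-\mathbf v)\ge0$, and $A_l\mathbf w\le0$ for all other $l$.

This cone is pointed. Each extreme ray is spanned by the vector $\mathbf w$ of signed maximal minors of $r-1$ independent rows. This vector is integral and satisfies $|A_l\mathbf w|\le H$ for all $l$. By Carathéodory's theorem, $\mathbf x^\circ-\mathbf v=\sum_i\lambda_i\mathbf w_i$ for at most $r$ such vectors, with $\lambda_i\ge0$. Define
$$\mathbf x:=\mathbf x^\circ-\sum_iM\lfloor\lambda_i/M\rfloor\,\mathbf w_i=\mathbf v+\sum_i\mu_i\mathbf w_i,\qquad\text{where }0\le\mu_i\le\min(\lambda_i,M).$$
For each $l$, the numbers $A_l\mathbf w_i$ are all non-negative or all non-positive. Hence $A_l\mathbf x$ lies between $A_l\mathbf v$ and $A_l\mathbf x^\circ$, and $\mathbf x$ is a solution. For $l\in I$ the slack is $|\sum_i\mu_iA_l\mathbf w_i|\le rMH$. ∎

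## 3 Removing the leading exponential

### 3.1 Setup

Fix integers $n,a\ge1$, and put
$$H:=((n+1)a)^{n+1},\qquad G:=2\lceil\log_2(4nH)\rceil.$$
For $x\ge G$ we have $x\le2^{x/2}$ and $4nH\le2^{x/2}$. Therefore
$$4nH\le2^G,\qquad\text{and}\qquad4nHx\le2^x\ \text{ for all }x\ge G.\tag{2}$$

**Definition 1.** Let $j\in[0..n]$. A *$j$-system* consists of an auxiliary integer $R\ge1$ and of constraints with integer data
$$A\mathbf x+\sum_{i=1}^j\mathbf c_i\,2^{x_i}\le\mathbf b,\qquad\mathbf x\equiv\boldsymbol\rho\pmod M$$
on $\mathbf x\in\mathbb Z^n$, such that:

- **(i)** the rows include $0\le x_1\le\dots\le x_j$;
- **(ii)** the last $n-j$ columns of $A$ are linearly independent;
- **(iii)** $\|A\|\le a$ and $\|\mathbf c_i\|\le a$ for $i<j$, while $\|\mathbf c_j\|\le a\,2^{(n-j)(G+1)}$;
- **(iv)** $R\le H^{n-j}$ and $1\le M\le H^{(n+1)(n-j)}$, and every prime $q$ dividing $M$ satisfies $q\mid R$ or $(q-1)\mid M$.

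No bound is imposed on $\mathbf b$, which carries the parameters. Condition (iv) lets us pass from a congruence on $2^x$ to a congruence on $x$ without squaring the modulus.

**Lemma 2.** *Let $M,R$ satisfy (iv) for some $j\ge1$, and let $\Delta\in[1..H]$. Put $R':=\phi(R\Delta)$ and $M':=\Delta MR'$. Then $M',R'$ satisfy (iv) for $j-1$. Moreover, if $x,x'\ge{\rm len}(\Delta M)$ and $x\equiv x'\pmod{M'}$, then $2^x\equiv2^{x'}\pmod{\Delta M}$.*

*Proof.* We have $R'\le RH\le H^{n-j+1}\le H^n$, and so $M'\le H^{n+1}M$. Let $q$ be a prime dividing $\Delta M$. If $q\mid R\Delta$, then $(q-1)\mid R'$. Otherwise $q\mid M$ and $q\nmid R$, so $(q-1)\mid M$. In both cases $(q-1)\mid M'$. Every other prime factor of $M'$ divides $R'$. This proves (iv).

Let $q^e$ be a prime power dividing $\Delta M$. If $q=2$, it divides both $2^x$ and $2^{x'}$. If $q$ is odd, the coprime numbers $q^{e-1}$ and $q-1$ both divide $M'$, and Euler's theorem applies. ∎

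### 3.2 The elimination step

**Proposition 1.** *Let $S$ be a satisfiable $j$-system with $j\ge1$, with $m$ rows and right-hand side $\mathbf b$. There are a satisfiable $(j-1)$-system $S'$ with at most $m+n+4$ rows, and two programs of size polynomial in $m$, $n$ and $\log a$, such that:*

1. *the first program, on input $\mathbf b$, outputs the right-hand side of $S'$;*
2. *the second program maps every solution of $S'$ to a solution of $S$.*

*Proof.* Put $r:=n-j$ and $\mathbf y:=(x_{j+1},\dots,x_n)$, and let $B$ consist of the last $r$ columns of $A$. Take a solution of $S$, keep its first $j$ entries fixed, and apply Lemma 1 to $\mathbf y$. We obtain a solution $\mathbf x^\circ$ of $S$ and a set $I$ of rows such that $B_I$ is invertible. The slacks of these rows form a vector $\mathbf s\in[0..rMH]^r$. Let $\Delta:=|\det B_I|\le H$.

Call a vector $\mathbf x$ *anchored* if the rows in $I$ have slacks exactly $\mathbf s$ at $\mathbf x$. For an anchored vector, these rows determine $\mathbf y$ from $x_1,\dots,x_j$. Substitute this value in row $l$ and multiply by $\Delta$. On anchored vectors, row $l$ is then equivalent to
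$$\alpha_l\,2^{x_j}+\tau_l\le\beta_l,\qquad\text{where}\quad\tau_l=\sum_{i<j}\gamma_{li}2^{x_i}+\sum_{i\le j}\gamma'_{li}x_i.\tag{3}$$
Explicitly, with $\mathbf w:=-B_I^{-1}(\mathbf c_j)_I$,
$$\alpha_l=\Delta\big((\mathbf c_j)_l+B_l\mathbf w\big),\qquad\beta_l=\Delta\big(b_l-B_lB_I^{-1}(\mathbf b_I-\mathbf s)\big).$$

By (1) and (iii), all coefficients in (3) are integers, with
$$|\gamma_{li}|\le H,\qquad|\gamma'_{li}|\le H,\qquad|\alpha_l|\le H\|\mathbf c_j\|.$$
The vector $\Delta\mathbf w$ is integral. Each $\beta_l$ is computed from $\mathbf b$ by one gate whose constants have polynomial bit length. We have $\alpha_l=0$ for the rows in $I$ and for the rows in (i). Define
$$K:=G+{\rm len}(\Delta M)+{\rm len}\big(\max_l|\alpha_l|\big).$$
By (iii) and (iv), $K$ is polynomially bounded in $n$ and $\log a$. We distinguish three cases.

**Case 1: $x_j^\circ\le K$, or $|x_j^\circ-{\rm len}(\beta_l)|\le K$ for some $l$.** A short program computes $g:=x_j^\circ$ and $2^g$ from $\mathbf b$. To obtain $S'$, add the equality $x_j=g$ as two rows. Then replace $\mathbf c_j2^{x_j}$ by $\mathbf c_j2^g$, and move it to the right-hand side.

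**Case 2: $j\ge2$ and $e:=x_j^\circ-x_{j-1}^\circ\le G$.** To obtain $S'$, add the equality $x_j=x_{j-1}+e$. Then delete $\mathbf c_j$, and replace $\mathbf c_{j-1}$ by $\mathbf c_{j-1}+2^e\mathbf c_j$. The norm of this column is at most $a+2^G\|\mathbf c_j\|\le a\,2^{(n-j+1)(G+1)}$.

In both cases we keep $M$, $R$ and $\boldsymbol\rho$. The new equality gives (ii), and the other conditions are immediate. The vector $\mathbf x^\circ$ solves $S'$, and every solution of $S'$ solves $S$.

**Case 3: neither of the above applies.** Let $u\in[0..\Delta M-1]$ be the residue of $2^{x_j^\circ}$ modulo $\Delta M$. Define
$$\mathbf x^*:=\big(x_1^\circ,\dots,x_j^\circ,\ \mathbf y^\circ+(u-2^{x_j^\circ})\mathbf w\big).$$
This vector is integral and congruent to $\mathbf x^\circ$ modulo $M$. Let $M'$ and $R'$ be as in Lemma 2. The system $S'$ has the auxiliary integer $R'$ and the following constraints:

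- **(a)** Every row of $S$ with $\alpha_l=0$, with $2^{x_j}$ replaced by the constant $u$. The rows in $I$ become equalities prescribing the slacks $\mathbf s$.
- **(b)** The row $x_j>K$ and, if $j\ge2$, the row $x_j>x_{j-1}+G$.
- **(c)** For each row $l$ of $S$, the one of $x_j>{\rm len}(\beta_l)+K$ and $x_j<{\rm len}(\beta_l)-K$ that $x_j^\circ$ satisfies. Among these we retain only the strongest lower bound and the strongest upper bound.
- **(d)** The congruence $\mathbf x\equiv\mathbf x^*\pmod{M'}$.

At most $r+4$ rows have been added, and a short program computes the new right-hand side from $\mathbf b$. Condition (i) is inherited, since its rows have $\alpha_l=0$. The rows in $I$ and the row $x_j>K$ give (ii). Condition (iii) holds because the remaining coefficients are old ones, up to sign, or lie in $\{0,\pm1\}$. Condition (iv) is Lemma 2.

The definition of $\mathbf w$ has the following consequence:

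$(\ast)$ *If the value used for $2^{x_j}$ is increased by $\delta$, and $\mathbf y$ is increased by $\delta\mathbf w$, then the left-hand side of row $l$ changes by $\delta\alpha_l/\Delta$.*

In particular, $\mathbf x^*$ satisfies (a). It satisfies (b) and (c) because Cases 1 and 2 do not apply. So $S'$ is satisfiable.

Now let $\mathbf x$ be any solution of $S'$. The second program outputs
$$\hat{\mathbf x}:=\big(x_1,\dots,x_j,\ \mathbf y+(2^{x_j}-u)\mathbf w\big).$$
It needs one exponential gate and $n$ affine gates, with constants of polynomial bit length. By (b), (d) and Lemma 2, we have $2^{x_j}\equiv2^{x_j^\circ}\equiv u\pmod{\Delta M}$. Hence $\hat{\mathbf x}$ is integral, and
$$\hat{\mathbf x}\equiv\mathbf x\equiv\mathbf x^*\equiv\mathbf x^\circ\equiv\boldsymbol\rho\pmod M.$$
By $(\ast)$ and (a), the vector $\hat{\mathbf x}$ is anchored and satisfies every row of $S$ with $\alpha_l=0$.

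It remains to treat the rows with $\alpha_l\ne0$. Inequality (3) holds at the anchored solution $\mathbf x^\circ$, so the next claim completes the proof.

**Claim 1.** *If $\alpha_l\ne0$, then (3) has the same truth value at all $(x_1,\dots,x_j)$ satisfying (i), (b) and (c).*

*Proof of Claim 1.* By (2) and (b), the exponential part and the linear part of $\tau_l$ are each at most $2^{x_j}/4$ in absolute value. So the left-hand side $V$ of (3) has the sign of $\alpha_l$, and
$$2^{x_j-1}\le|V|\le\big(|\alpha_l|+\tfrac12\big)2^{x_j}<2^{x_j+K}.$$
If (c) prescribes $x_j>{\rm len}(\beta_l)+K$, then $|V|>|\beta_l|$, and (3) holds exactly when $\alpha_l<0$. If (c) prescribes $x_j<{\rm len}(\beta_l)-K$, then $|\beta_l|\ge2^{x_j+K}>|V|$, and (3) holds exactly when $\beta_l>0$. Neither criterion depends on $x_1,\dots,x_j$. ∎

## 4 Proof of Theorem 1

Fix $\mathbf z$ and a witness for $\exists\mathbf x\,\varphi(\mathbf x,\mathbf z)$. We first construct an $n$-system.

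1. Write each quantified variable as a difference of two non-negative variables.
2. Working from the innermost subterms outwards, replace each $2^{|\theta|}$ by $2^v$ for a fresh variable $v\ge0$. Add $v=\theta$ or $v=-\theta$, according to the sign of $\theta$ at the witness.
3. For each atom of $\varphi$, impose the atom or its negation, whichever holds at the witness.
4. Name the variables $x_1,\dots,x_n$ in increasing order of their values at the witness, and impose $0\le x_1\le\dots\le x_n$.

With $M=R=1$, this is a satisfiable $n$-system $S_n$, in which some columns $\mathbf c_i$ may be zero. The number $n$, the number of rows and $\log a$ are polynomial in $s$. The right-hand side is an affine function of $\mathbf z$ with coefficients of polynomial bit length. Every solution of $S_n$ gives a witness for $\varphi$ by taking differences.

Applying Proposition 1 repeatedly gives satisfiable systems $S_{n-1},\dots,S_0$. All of them have polynomially many rows, and $n$ and $a$ never change. So all the associated programs obey one polynomial bound. Concatenating the first programs computes the right-hand side $\mathbf b$ of $S_0$ from $\mathbf z$.

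The system $S_0$ is linear and its matrix $A$ has rank $n$. By Lemma 1, it has a solution $A_I^{-1}(\mathbf b_I-\mathbf s)$ with $\mathbf s\in[0..nMH]^n$. This solution is computed by $n$ affine gates with constants of polynomial bit length. Finally, we append the second programs in reverse order, which gives a solution of $S_n$. The resulting program has size polynomial in $s$. ∎

# Part II. The complexity of prefix classes

We now prove Theorem 2. The upper bound follows from Part I and [CMS24]. The lower bound does not depend on Part I.

## 5 The upper bound

*Proof of Corollary 1.* By Theorem 1, $\exists\mathbf x\,\varphi(\mathbf x,\mathbf z)$ is equivalent to $\bigvee_\sigma\varphi(\sigma(\mathbf z),\mathbf z)$. Here $\sigma$ ranges over all programs of size at most $p(s)$ with the right numbers of inputs and outputs. These can be listed in time $2^{{\rm poly}(s)}$.

Each gate has a short quantifier-free definition. Indeed, $g=\lfloor t/d\rfloor$ means $dg\le t<dg+d$, and $g={\rm len}(h)$ means
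$$g\ge0\ \wedge\ |h|<2^g\ \wedge\ (g=0\ \vee\ 2^g\le2|h|),$$
where $|h|$ is expanded by cases. Let ${\rm Def}(\mathbf z,\mathbf g)$ be the conjunction of these definitions over all gates of all programs. For each $\mathbf z$, exactly one $\mathbf g$ satisfies it. Writing $\mathbf g_\sigma$ for the output gates of $\sigma$, our formula is equivalent to
$$\forall\mathbf g\,\Big({\rm Def}(\mathbf z,\mathbf g)\to\bigvee_\sigma\varphi(\mathbf g_\sigma,\mathbf z)\Big).\qquad∎$$

Consider a $\Sigma_k$ sentence of length $s$, with $k\ge2$. Corollary 1, or its dual, turns the innermost block into a block of the opposite kind. The new block merges with the preceding one. After $k-1$ rounds, taking deterministic time $\exp_{k-1}({\rm poly}(s))$, we are left with an existential sentence. The existential theory of $(\mathbb N;0,1,+,2^x,\le)$ is in NP [CMS24], and integer variables are differences of natural ones. Hence the problem is in $(k-1)$-NExpTime.

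## 6 The lower bound

For $k=1$, hardness is inherited from integer programming. Let $k\ge2$. In this section all variables are restricted to $\mathbb N$, which costs no alternation. We use $\Sigma_j$ also for formulae with free variables, and $\Pi_j$ for their negations.

**Trees.** Given $x\in\mathbb N$, let $\ell$ satisfy $2^\ell\le x+1<2^{\ell+1}$. Define
$$\pi_0(x):=x+1-2^\ell,\qquad\pi_1(x):=|\ell-\pi_0(x)|.$$
Both functions have existentially definable graphs. Every pair $(u,v)\in\mathbb N^2$ equals $(\pi_0(x),\pi_1(x))$ for $x=2^{u+v}+u-1$.

Fix $n\ge1$ and put $N_j:=\exp_j(n)$. Each $i\in[0..N_{j+1}-1]$ has $N_j$ binary digits, leading zeros included. Let $x[i]_j$ be obtained from $x$ by applying $\pi_d$ for each of these digits $d$ in turn, least significant first. Induction on the number of digits shows:

$(\dagger)$ *Every sequence of $N_{j+1}$ natural numbers equals $(x[i]_j)_{i<N_{j+1}}$ for some $x$.*

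**Counters.** Define
$${\rm val}_0(a):=a\bmod2^n,\qquad{\rm val}_{j+1}(a):=\sum_{i<N_{j+1}}\min(a[i]_j,1)\cdot2^i.$$
By $(\dagger)$, ${\rm val}_j$ maps $\mathbb N$ onto $[0..N_{j+1}-1]$.

A *transition function* is a map $\delta\colon\mathbb N\times\{0,1\}^2\to\mathbb N$ with an existentially definable graph. As $\delta$ is total, its graph is also universally definable. Let ${\rm Run}_j^\delta(x,a,a',v)$ state that $\delta$ leads from state $x$ to state $v$ while reading the $N_j$ pairs of digits of ${\rm val}_j(a)$ and ${\rm val}_j(a')$, least significant first.

**Lemma 3.** *For fixed $j$ and $\delta$, the relation ${\rm Run}_j^\delta$ is defined by a $\Sigma_{j+1}$ formula computable in time polynomial in $n$. The same holds for the relations*
$$\begin{aligned}{\rm Get}_j(x,a,v)&:\ v=x[{\rm val}_j(a)]_j,&{\rm First}_j(a)&:\ {\rm val}_j(a)=0,\\ {\rm Next}_j(a,a')&:\ {\rm val}_j(a')={\rm val}_j(a)+1,\qquad&{\rm Last}_j(a)&:\ {\rm val}_j(a)=N_{j+1}-1.\end{aligned}$$

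*Proof.* The relation ${\rm Get}_j$ is the instance of ${\rm Run}_j^\delta$ with $\delta(x,d,d')=\pi_d(x)$. The other three relations are recognized by deterministic finite automata, so they are obtained from instances too. It suffices to treat ${\rm Run}^\delta_j$, by induction on $j$ and for all $\delta$.

**Base case: $j=0$.** Quantify existentially the $n$ lowest digits of $a$ and $a'$, their quotients by $2^n$, and the $n$ intermediate states.

**Induction step.** Let ${\rm Dig}(c,d,d')$ state that $d$ and $d'$ are the digits of ${\rm val}_{j+1}(a)$ and ${\rm val}_{j+1}(a')$ in position ${\rm val}_j(c)$. Two uses of ${\rm Get}_j$ give a $\Sigma_{j+1}$ formula for it. Define ${\rm Run}^\delta_{j+1}(x,a,a',v)$ as $\exists r\,\forall c,c',t,t',d,d'$ followed by the conjunction of
$$\begin{aligned}{\rm First}_j(c)\wedge{\rm Dig}(c,d,d')\wedge{\rm Get}_j(r,c,t)&\ \to\ t=\delta(x,d,d'),\\ {\rm Next}_j(c,c')\wedge{\rm Dig}(c',d,d')\wedge{\rm Get}_j(r,c,t)\wedge{\rm Get}_j(r,c',t')&\ \to\ t'=\delta(t,d,d'),\\ {\rm Last}_j(c)\wedge{\rm Get}_j(r,c,t)&\ \to\ t=v.\end{aligned}$$
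Since ${\rm val}_j$ is onto, these implications say that $r[i]_j$ is the state after reading position $i$, and that the last state is $v$. By $(\dagger)$, every run can be stored in some $r$. The premises are $\Sigma_{j+1}$ and the conclusions are universal. So each implication is $\Pi_{j+1}$, and the whole formula is $\Sigma_{j+2}$. It contains a constant number of formulae of level $j$. ∎

We reduce from the following standard $(k-1)$-NExpTime-complete tiling problem (see [BGG97, Section 6.1]). The input is a finite set of tiles, horizontal and vertical compatibility relations, and a word of $n$ tiles. The question is whether the square of side $N_{k-1}$ has a tiling whose first row starts with that word.

Put $j:=k-2$, and identify tiles with numbers. For a variable $T$, define the $\Sigma_{k-1}$ formula
$${\rm Cell}(c,c',v):=\exists r\,\big({\rm Get}_j(T,c,r)\wedge{\rm Get}_j(r,c',v)\big).$$
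By two uses of $(\dagger)$, every $N_{k-1}\times N_{k-1}$ array of numbers is represented by some $T$. The sentence is $\exists T$ followed by the universal closure of four implications:

1. If ${\rm Cell}(c,c',v)$, then $v$ is a tile.
2. If ${\rm Cell}(c,c',v)$, ${\rm Next}_j(c',c'')$ and ${\rm Cell}(c,c'',v')$, then $v,v'$ are horizontally compatible.
3. If ${\rm Cell}(c,c',v)$, ${\rm Next}_j(c,c'')$ and ${\rm Cell}(c'',c',v')$, then $v,v'$ are vertically compatible.
4. If ${\rm First}_j(c_1)$, ${\rm Next}_j(c_i,c_{i+1})$ for all $i<n$, and ${\rm Cell}(c_1,c_i,v_i)$ for all $i\le n$, then $v_1\cdots v_n$ is the given word.

The premises are $\Sigma_{k-1}$ and the conclusions are quantifier-free. We obtain, in polynomial time, a $\Sigma_k$ sentence that holds exactly when a tiling exists. This completes the proof of Theorem 2. ∎

# Part III. Powers of two as a predicate

This part proves Theorem 3, and from the earlier parts it needs only Lemma 1 and identity (1). The lower bounds hold already for Presburger arithmetic [Ber80, Haa14]. For the upper bounds, Section 7 restricts witnesses to sparse sums of powers of two. Section 8 bounds the exponents in these sums, and Section 9 gives the algorithm.

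**Normal form.** Consider a prenex sentence of length $s$ with $k$ blocks. For each atom $P(\theta)$, exactly one $y\in P$ satisfies
$$(\theta\le0\wedge y=1)\ \vee\ (y\le\theta<2y),$$
and the atom is equivalent to $\theta=y$. Since $y$ is unique, either kind of quantifier can bind it. After padding the blocks, the sentence becomes
$$Q_1\mathbf x_1\cdots Q_k\mathbf x_k\ Q_k\mathbf y\in P^m:\ \psi(\mathbf x_1,\dots,\mathbf x_k,\mathbf y).$$
Here $\mathbf x_i\in\mathbb Z^n$ and $n,m\le s$, and $\psi$ is a Boolean combination of linear inequalities of size polynomial in $s$. Let $S_i\subseteq\mathbb Z^{in}$ be the set defined by the formula following $Q_i\mathbf x_i$. The set $S_0$ is non-empty exactly when the sentence is true.

We call a quantity *moderate* if it is at most $2^{s^{O(k)}}$, where the implied constant is absolute.

## 7 Sparse witnesses

Let $\Omega_W$ be the set of sums of at most $W$ numbers of the form $\pm2^e$, with $e\in\mathbb N$. Then $\Omega_W+\Omega_{W'}\subseteq\Omega_{W+W'}$. For every integer $c$ we also have $c\,\Omega_W\subseteq\Omega_{|c|W}$ and $c\in\Omega_{{\rm len}(c)}$.

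**Definition 2.** Let $a,W,M\ge1$. A set $S\subseteq\mathbb Z^d$ is *$(a,W,M)$-simple* if membership of $\mathbf z$ depends only on two things: the residue of $\mathbf z$ modulo $M$, and which of the inequalities $\mathbf f\cdot\mathbf z\le\omega$ hold, for $\mathbf f\in[-a..a]^d$ and $\omega\in\Omega_W$.

An *$(a,W)$-move* $\mu$ consists of an invertible $F\in[-a..a]^{n\times n}$, a matrix $F'\in[-a..a]^{n\times d}$ and a vector $\boldsymbol\omega\in\Omega_W^n$. At $\mathbf z\in\mathbb Z^d$ it proposes $\mu(\mathbf z):=F^{-1}(\boldsymbol\omega-F'\mathbf z)$. It is *legal* if this vector is integral.

**Lemma 4.** *Let $S\subseteq\mathbb Z^{d+n}$ be $(a,W,M)$-simple. Put $H:=((n+1)a)^{n+1}$ and $W':=W+1+{\rm len}(nMH)$.*

1. *If $(\mathbf z,\mathbf x^\circ)\in S$, then $(\mathbf z,\mu(\mathbf z))\in S$ for some $(a,W')$-move $\mu$.*
2. *The projection of $S$ to $\mathbb Z^d$ is $(H,\,(n+1)HW',\,H!\,M)$-simple.*

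*Proof.* (1) For $\mathbf f\in[-a..a]^{d+n}$, let $u_{\mathbf f}$ be the least element of $\Omega_{W+1}$ that is at least $\mathbf f\cdot(\mathbf z,\mathbf x^\circ)$. Consider the system in $\mathbf x$ formed by all inequalities $\mathbf f\cdot(\mathbf z,\mathbf x)\le u_{\mathbf f}$. It has rank $n$.

Every solution agrees with $\mathbf x^\circ$ on all inequalities from Definition 2. For those true at $\mathbf x^\circ$, this follows from the minimality of $u_{\mathbf f}$. For the false ones, apply the same argument to $-\mathbf f$ and $-\omega-1\in\Omega_{W+1}$. Lemma 1 gives a solution $\mathbf x\equiv\mathbf x^\circ\pmod M$, which therefore satisfies $(\mathbf z,\mathbf x)\in S$. At this solution, $n$ independent rows have slack at most $nMH$. Their left-hand sides lie in $\Omega_{W'}$, so these rows form the required move.

(2) Let $\mathbf z$ and $\mathbf z'$ be indistinguishable for the new parameters. Fix an $(a,W')$-move $\mu$, and let $\Delta:=|\det F|\le H$. As $\Delta M$ divides $H!\,M$, the move is legal at both vectors or at neither. If it is legal, then $\mu(\mathbf z)\equiv\mu(\mathbf z')\pmod M$.

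An inequality $\mathbf f'\cdot\mathbf z+\mathbf f\cdot\mu(\mathbf z)\le\omega_0$ from Definition 2 is equivalent to
$$\Delta(\mathbf f'-\mathbf fF^{-1}F')\cdot\mathbf z\ \le\ \Delta\omega_0-\Delta\,\mathbf fF^{-1}\boldsymbol\omega.$$
By (1), the coefficients of $\mathbf z$ and of $\boldsymbol\omega$ are integers of absolute value at most $H$. So the right-hand side lies in $\Omega_{(n+1)HW'}$, and the inequality has the same truth value at $\mathbf z$ and $\mathbf z'$. Hence $(\mathbf z,\mu(\mathbf z))\in S$ if and only if $(\mathbf z',\mu(\mathbf z'))\in S$. The claim follows from the first item. ∎

The set $S_k$ is $(a,W,1)$-simple with $a,W\le2^{{\rm poly}(s)}$, because for each fixed $\mathbf y$ the atoms of $\psi$ are inequalities as in Definition 2. Complements of simple sets are simple, so Lemma 4 applies to $S_k,\dots,S_1$ or to their complements. Each application multiplies $\log a$ by a factor polynomial in $s$. It follows that $a$, $W$, $W'$ and $\log M$ remain moderate throughout. From now on, $a$ and $W$ denote moderate bounds on all the moves needed.

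**The game.** In round $i\le k$, player $Q_i$ chooses an $(a,W)$-move, which determines $\mathbf x_i$ from the earlier vectors. In round $k+1$, player $Q_k$ chooses $\mathbf y\in P^m$. All rounds are played, and the first player to have proposed a non-integral vector loses. If there is no such player, then $\exists$ wins exactly when $\psi$ holds.

By Lemma 4 and backward induction, after $i\le k$ legal rounds player $\exists$ has a winning strategy if and only if $(\mathbf x_1,\dots,\mathbf x_i)\in S_i$.

## 8 Bounding the exponents

We consider tuples $\mathbf e$ of natural numbers whose first entry is $e_0=0$. Let $T,\Lambda\ge1$. We write $\mathbf e\approx_{T,\Lambda}\mathbf e'$ if two conditions hold:

- $\mathbf e\equiv\mathbf e'\pmod\Lambda$;
- for all $t,t'$, the differences $e_t-e_{t'}$ and $e'_t-e'_{t'}$ are equal, or both at least $T$, or both at most $-T$.

The *clusters* of a tuple are obtained by sorting it and cutting at every gap of at least $T$.

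**Lemma 5.** *Let $c_t$ be integers with $\sum_t|c_t|<2^T$, and let $1\le D<2^T$ satisfy $\phi(D)\mid\Lambda$. The sign of $\sum_tc_t2^{e_t}$ and its residue modulo $D$ depend only on the $\approx_{T,\Lambda}$-class of $\mathbf e$. Both can be computed in time polynomial in $T$ and in the bit size of the data.*

*Proof.* Equivalent tuples have the same clusters, in the same order and with the same internal differences. A cluster with least exponent $e$ contributes $C\cdot2^e$. The integer $C$ has polynomially many bits and depends only on the class. Take the highest cluster with $C\neq0$, if there is one. The terms below it sum to less than $2^T2^{e-T}=2^e$ in absolute value, so $C$ gives the sign.

For each $t$, either $e_t=e'_t$, or both are at least $T$ and they are congruent modulo $\phi(D)$. In both cases $2^{e_t}\equiv2^{e'_t}\pmod D$. The residue is computed by repeated squaring. ∎

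**Lemma 6.** *Let $\mathbf f\in\mathbb N^q$ and $\varrho:=q(T+\Lambda)$.*

1. *There is $\mathbf f'$ with $(\mathbf e,\mathbf f')\approx_{T,\Lambda}(\mathbf e,\mathbf f)$ such that each entry of $\mathbf f'$ is within $\varrho$ of an entry of $\mathbf e$.*
2. *If $\mathbf e'\approx_{T+2\varrho,\Lambda}\mathbf e$, there is $\mathbf f''$ with $(\mathbf e',\mathbf f'')\approx_{T,\Lambda}(\mathbf e,\mathbf f)$.*

*Proof.* (1) Process the clusters of $(\mathbf e,\mathbf f)$ that contain no entry of $\mathbf e$, from bottom to top. Lower each by the largest multiple of $\Lambda$ that keeps the gap below it at least $T$. This preserves the class. The lowest cluster contains $e_0$. So each new entry is now joined to an entry of $\mathbf e$ by at most $q$ steps, each shorter than $T+\Lambda$.

(2) Write $f'_t=e_{\iota(t)}+\delta_t$ with $|\delta_t|\le\varrho$, and put $f''_t:=e'_{\iota(t)}+\delta_t$. Every difference in $(\mathbf e,\mathbf f')$ is a difference in $\mathbf e$ shifted by at most $2\varrho$. The same shift occurs in $(\mathbf e',\mathbf f'')$, so the two tuples are equivalent. Comparing with $e_0=0$ shows that $\mathbf f''$ is non-negative. ∎

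## 9 Proof of Theorem 3

Write each entry of $\boldsymbol\omega$ in a move as $\sum_{t=1}^W\varepsilon_t2^{e_t}$, with $\varepsilon_t\in\{-1,0,1\}$. A round then consists of a *shape*, made of the matrices and the signs, and of at most $q:=\max(nW,m)$ exponents.

Fix the shapes of all rounds, and let $D$ be the product of the $k$ numbers $|\det F|$. Every coordinate of every $\mathbf x_i$ has the form $\frac1D\sum_tc_t2^{e_t}$. The integers $c_t$ depend only on the shapes, and both $D$ and $\sum_t|c_t|$ are moderate. So the outcome of the game is determined by signs, and by residues modulo $D$, of such sums.

Choose a moderate $T$ large enough for Lemma 5 to apply to all these sums. Let $\Lambda$ be the factorial of a moderate upper bound on $D$. Define
$$T_{k+1}:=T,\qquad T_{i-1}:=T_i+2q(T_i+\Lambda).$$
The bit length of $T_0$ is moderate.

We claim that, for fixed shapes of the first $i$ rounds, the winner after round $i$ depends only on the $\approx_{T_i,\Lambda}$-class of the exponents chosen so far. For $i=k+1$ this is Lemma 5. The step from $i$ to $i-1$ is Lemma 6(2), with the same shape played on both sides.

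By Lemma 6(1), a player with a winning choice in round $i$ has one whose exponents are within $T_0$ of earlier exponents. We may therefore bound the exponents of round $i$ by $i\cdot T_0$. This does not change the winner from any position of the restricted game.

**The full theory.** An alternating machine plays the restricted game, writing exponents in binary, and evaluates the outcome by Lemma 5. It takes time $2^{s^{O(k)}}$ and makes $k$ blocks of guesses. Since $k\le s$, the theory is in ${\rm 2AExp}_{\rm poly}$.

**Prefix classes.** Fix $k\ge2$, so that moderate means $2^{{\rm poly}(s)}$. The machine plays only the first $k-1$ rounds and checks their legality. It remains to decide deterministically whether the resulting vector $\mathbf z$ belongs to $S_{k-1}$. By complementing, we may assume $Q_k=\exists$. Let $D$ be the moderate common denominator in the representation of $\mathbf z$.

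Suppose that $\psi(\mathbf z,\mathbf x^\circ,\mathbf y)$ holds. Take the atoms of $\psi$ or their negations, as they hold at this point. For each coordinate, add $x_l\ge0$ or $x_l\le0$, as satisfied by $\mathbf x^\circ$. This is a system of rank $n$ in $\mathbf x$. By Lemma 1 with $M=1$, it has a solution determined by $n$ of its rows and by $n$ slacks of polynomial bit length. There are $2^{{\rm poly}(s)}$ choices for these rows and slacks.

Each choice expresses $\mathbf x$ as an affine function of $(\mathbf z,\mathbf y)$, with a denominator $\Delta\le2^{{\rm poly}(s)}$. Whether this $\mathbf x$ is integral and satisfies $\psi$ is decided by Lemma 5, with a moderate $T$ and with $\Lambda:=\phi(D\Delta)$. This time $\Lambda$ itself is moderate.

By Lemma 6(1), each of the $m\le s$ exponents of $\mathbf y$ may be sought within $m(T+\Lambda)$ of $0$ or of an exponent occurring in $\mathbf z$. This leaves $2^{{\rm poly}(s)}$ candidates for $\mathbf y$. The machine tries all choices and all candidates in exponential time. Hence the $\Sigma_k$ sentences are decided in $\Sigma^{\rm EXP}_{k-1}$. ∎

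## References

- **[BCM23]** M. Benedikt, D. Chistikov, A. Mansutti. The complexity of Presburger arithmetic with power or powers. *ICALP*, 2023.
- **[BCP26]** I. Barros, M. Cadilhac, G. A. Pérez. NEXP-completeness of existential Presburger arithmetic with divisibility. arXiv:2606.14167, 2026.
- **[Ber80]** L. Berman. The complexity of logical theories. *Theoret. Comput. Sci.* 11, 1980.
- **[BGG97]** E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
- **[Büc60]** J. R. Büchi. Weak second-order arithmetic and finite automata. *Z. Math. Logik Grundlagen Math.* 6, 1960.
- **[CGST86]** W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos. Sensitivity theorems in integer linear programming. *Math. Program.* 34, 1986.
- **[CH90]** K. J. Compton, C. W. Henson. A uniform method for proving lower bounds on the computational complexity of logical theories. *Ann. Pure Appl. Logic* 48, 1990.
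- **[CMS24]** D. Chistikov, A. Mansutti, M. R. Starchak. Integer linear-exponential programming in NP by quantifier elimination. *ICALP*, 2024.
- **[CP86]** G. Cherlin, F. Point. On extensions of Presburger arithmetic. *4th Easter Conference on Model Theory*, 1986.
- **[FR79]** J. Ferrante, C. W. Rackoff. *The Computational Complexity of Logical Theories*. Lecture Notes in Math. 718, Springer, 1979.
- **[Haa14]** C. Haase. Subclasses of Presburger arithmetic and the weak EXP hierarchy. *CSL-LICS*, 2014.
- **[HKMMZ24]** C. Haase, S. N. Krishna, K. Madnani, O. S. Mishra, G. Zetzsche. An efficient quantifier elimination procedure for Presburger arithmetic. *ICALP*, 2024.
- **[HMS25]** S. Hitarth, A. Mansutti, G. Shabadi. Optimization modulo integer linear-exponential programs. arXiv:2510.14550, 2025.
- **[MUW12]** A. G. Myasnikov, A. Ushakov, D. W. Won. Power circuits, exponential algebra, and time complexity. *Internat. J. Algebra Comput.* 22, 2012.
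- **[Nie26]** J. Nieuwveld. On existential Büchi arithmetic in two coprime bases. arXiv:2608.24410, 2026.
- **[Sem84]** A. L. Semenov. Logical theories of one-place functions on the set of natural numbers. *Math. USSR Izv.* 22, 1984.
- **[Sto74]** L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.
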